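\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\kar}{\operatorname{char}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rad}{\operatorname{rad}}
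\newcommand{\V}{{\mathcal V}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\src}{{\mathsf s}}
\newcommand{\snk}{{\mathsf t}}
\newcommand{\eps}{\varepsilon}

\title{Algorithms for orbit closure separation for classical groups and tensors of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a product of general linear, orthogonal and symplectic groups, or any subgroup cut out by multiplicative relations among the determinants, acting on a tuple of tensors of order at most two. For two such actions, simultaneous conjugation and the left-right action, Derksen and Makam showed how to decide in polynomial time whether two orbit closures intersect, and how to find a separating invariant when they do not. We give a deterministic algorithm that does both for all of these actions, with polynomially many field operations. The number of factors and the relations, written in binary, are part of the input. The characteristic is arbitrary, except that it must differ from $2$ if there is an orthogonal factor. Special cases include the action of $\SL_n$ on tuples of bilinear forms and the conjugation action of $\SO_n$. By a theorem of Lysikov and Walter, allowing one tensor of order three makes the problem as hard as graph isomorphism.
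\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $K$ is an algebraically closed field. As in \cite{DM}, arithmetic operations and zero tests in $K$ have unit cost. Computations with integers are charged by the bit. Fields of definition and bit complexity are discussed in Section~\ref{fields}.

Let $\V$ be a rational representation of a reductive group $G$. For $A,B\in\V$, we write $A\sim B$ if the Zariski closures of $G\cdot A$ and $G\cdot B$ have a point in common. This relation is the one detected by the ring of invariants $K[\V]^G$.

\begin{theorem}[\cite{GIT}]\label{git}
We have $A\sim B$ if and only if $f(A)=f(B)$ for all $f\in K[\V]^G$.
\end{theorem}

\begin{problem}[orbit closure problem with witness, \cite{DM}]
Given $A,B\in\V$, decide whether $A\sim B$. If not, find an explicit $f\in K[\V]^G$ with $f(A)\neq f(B)$.
\end{problem}

By an \emph{explicit} invariant we mean one given by a description of polynomial size, from which its value at any point of $\V$ can be computed in polynomial time.

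\subsection{Classical groups and tensors of order two}
Let $V_i=K^{n_i}$ and $V_{-i}=V_i^*$ for $1\leq i\leq k$, and let $\Gamma=\prod_{i=1}^k\GL(V_i)$. A \emph{weight} $\sigma\in\Z^k$ defines the character $\chi_\sigma(g)=\prod_i\det(g_i)^{\sigma_i}$ of $\Gamma$.

\begin{definition}\label{classical}
For each $i$, let $G_i$ be $\GL_{n_i}$, $\Symp_{n_i}$ or, if $\kar(K)\neq2$, $\Or_{n_i}$. Let $\Lambda\subseteq\Z^k$ be a subgroup. We call
$$
G=\{g\in G_1\times\dots\times G_k\mid \chi_\sigma(g)=1\text{ for all }\sigma\in\Lambda\}
$$
a \emph{classical group}. A \emph{representation of order two} is a direct sum $\V$ of $m$ spaces, each of the form $V_x$ or $V_x\otimes V_y$ with $x,y\in\{\pm1,\dots,\pm k\}$.
\end{definition}

Suitable choices of $\Lambda$ give all products of the groups $\GL$, $\SL$, $\Or$, $\SO$ and $\Symp$. An algorithm for $\V$ also applies to its subrepresentations, such as spaces of symmetric or alternating forms. The lattice $\Lambda$ is given by generators written in binary. Polynomial time means polynomial in their bit length, $m$ and $n_1+\dots+n_k$.

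\subsubsection{Known algorithms}
Forbes and Shpilka \cite{FS} solved the orbit closure problem for simultaneous conjugation by $\GL_n$ in characteristic $0$. Derksen and Makam \cite{DM} solved it, with a witness and in every characteristic, for conjugation and for the left-right action of $\SL_n\times\SL_n$. Other algorithms for these actions appear in \cite{AGLOW,IQ23}. Torus actions, which we recover by taking all $n_i=1$, were treated in \cite{BDMWW}.

Generators for the invariants of classical groups on tensors of order two were described by Zubkov \cite{Zub} and Lopatin \cite{Lop}. When $\Lambda=0$, their results reduce the problem to conjugation: one adjoins the transposes of the given matrices. For general $\Lambda$, two difficulties remain.
\begin{enumerate}
\item Adjoining transposes loses signs. Suppose $\kar(K)\neq2$, let $J$ be an invertible alternating matrix, and let $J'=gJg^T$ with $\det(g)=-1$. The Pfaffian separates the forms $J$ and $J'$ under $\SL_n$, but $(J,J^T)$ and $(J',J'^T)$ lie in one left-right orbit. For tuples, we must find a Pfaffian that detects such a sign, or know that no invariant does. Testing the obvious candidate $\Pf(\sum_it_iA_i)$ includes identity testing for symbolic determinants.
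\item The relevant weights, and with them the degrees of the invariants, can be exponentially large. The semistability algorithms for quivers in \cite{IOS} take time polynomial in the absolute values of the weights, which is too slow here.
\end{enumerate}

\subsubsection{Our results}
We extend both algorithms of \cite{DM} to all the actions of Definition~\ref{classical}.

\begin{theorem}\label{main}
There is a deterministic polynomial time algorithm which, given a classical group $G$, a representation $\V$ of order two and $A,B\in\V$, decides whether $A\sim B$. If $A\not\sim B$, it returns an explicit invariant $f\in K[\V]^G$ with $f(A)\neq f(B)$.
\end{theorem}

\begin{corollary}\label{cases}
The orbit closure problem with witness can be solved in deterministic polynomial time for:
\begin{enumerate}
\item the congruence action $g\cdot(X_1,\dots,X_m)=(gX_1g^T,\dots,gX_mg^T)$ of $\SL_n$;
\item simultaneous conjugation by $\SO_n$, and the left-right actions of $\SO_p\times\SO_q$, $\SL_p\times\SO_q$ and $\SL_p\times\Symp_q$ on $\Mat_{p,q}^m$, with $\kar(K)\neq2$ whenever $\SO$ occurs;
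\item the action of any closed subgroup between $\SL(\alpha)$ and $\GL(\alpha)$ on the representations of dimension vector $\alpha$ of any quiver, the quiver being part of the input.
\end{enumerate}
\end{corollary}

For bit complexity we have the following. Part (3) covers the first two items of the corollary.

\begin{theorem}\label{bits}
Consider the problem of deciding $A\sim B$ in the setting of Theorem~\ref{main}, in the Turing model.
\begin{enumerate}
\item For inputs over finite fields, it is solvable in deterministic polynomial time.
\item For inputs over $\Q$, it is solvable in randomized polynomial time with bounded error.
\item For inputs over $\Q$ and fixed $k$ and $\Lambda$, it is solvable in deterministic polynomial time.
\end{enumerate}
\end{theorem}

\begin{remark}
Order two is a natural boundary. Lysikov and Walter \cite{LW} reduce graph isomorphism to the orbit closure problem for $\GL(V)$ acting on $V^{\otimes2}\oplus V^{\otimes3}\oplus(V^*)^{\otimes2}$ over $\mathbb C$. Within order two, we do not treat orthogonal groups or quadratic forms in characteristic $2$. Bilinear forms are covered in every characteristic.
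\end{remark}

\subsection{Organization}
Section~\ref{prelim} reduces the problem to a quiver with an involution. Section~\ref{programs} describes Pfaffians of exponential size that can be evaluated quickly. In Section~\ref{scaling}, we construct a non-vanishing semi-invariant whose weight is some multiple of a given one. This addresses the second difficulty above. Section~\ref{balanced} addresses the first: for the weights that matter, it determines exactly which ones carry a non-vanishing semi-invariant. Theorems~\ref{main} and~\ref{bits} are proved in Section~\ref{final}.

\section{Preliminaries on invariants and semi-invariants}\label{prelim}

\subsection{Two algorithms for tuples of matrices}
We use the following results as subroutines.

\begin{theorem}[{\cite[Sections 4 and 5]{DM}}]\label{dm}
Let $A,B\in\Mat_{n,n}^m$. In deterministic polynomial time, one can find words $w$ such that the products $A_w$ form a basis of the algebra generated by $A$. One can also decide whether $A_w$ and $B_w$ have the same characteristic polynomial for all words $w$, and find a word for which this fails if there is one. All these words have length $O(n^2)$.
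\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{IQS}}]\label{iqs}
Let $Z_0,\dots,Z_r\in\Mat_{q,q}$. In deterministic polynomial time, one can find either a subspace $U\subseteq K^q$ with $\dim\sum_jZ_jU<\dim U$, or $d\leq q+1$ and $T_0,\dots,T_r\in\Mat_{d,d}$ such that $\sum_jT_j\otimes Z_j$ is invertible.
\end{theorem}

\subsection{Reduction to general linear groups}\label{reduction}
To remove the summands $V_x$, add a one-dimensional space $V_{k+1}$, replace $\Lambda$ by $\Lambda\oplus\Z$, and replace $V_x$ by $V_x\otimes V_{k+1}$.

Next, let $\Gamma_\Lambda=\bigcap_{\sigma\in\Lambda}\ker\chi_\sigma\subseteq\Gamma$. For each orthogonal or symplectic factor, take its Gram matrix $J_i\in V_{-i}\otimes V_{-i}$ and the inverse $J_i^{-1}\in V_i\otimes V_i$. Let $y$ be the tuple of all these tensors. Its stabilizer in $\Gamma_\Lambda$ is $G$.

\begin{lemma}
We have $A\sim B$ for $G$ if and only if $(y,A)\sim(y,B)$ for $\Gamma_\Lambda$.
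\end{lemma}

\begin{proof}
The forward implication is clear. The orbit $\Gamma y$ is closed, since it consists of all tuples of symmetric (respectively alternating) matrices paired with their inverses. The group $\Gamma$ transitively permutes the orbits of its normal subgroup $\Gamma_\Lambda$ on $\Gamma y$. One of these is closed, so $\Gamma_\Lambda y$ is closed. Orbit maps are flat, so the surjection
$$
\Gamma_\Lambda\times\V\to\Gamma_\Lambda y\times\V,\qquad(g,X)\mapsto(gy,gX)
$$
is open. If $C\subseteq\V$ is closed and $G$-stable, the preimage of $\Gamma_\Lambda\cdot(\{y\}\times C)$ is $\Gamma_\Lambda\times C$. Hence $\Gamma_\Lambda\cdot(\{y\}\times C)$ is closed, and disjoint sets $C$ give disjoint sets of this form. Apply this to the orbit closures of $A$ and $B$.
\end{proof}

If $f$ separates $(y,A)$ and $(y,B)$, then $f(y,\cdot)$ is a witness for $A$ and $B$. So from now on $G=\Gamma_\Lambda$, and $\V$ is a direct sum of spaces $\Hom(V_x,V_y)$.

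A polynomial $h$ is a \emph{semi-invariant of weight $\tau$} if $h(gX)=\chi_\tau(g)^{-1}h(X)$ for all $g\in\Gamma$. Since $\Gamma/G$ is a torus, $K[\V]^G$ is spanned by semi-invariants whose characters $\chi_\tau$ are trivial on $G$. Such a $\tau$ lies in $\Lambda$ in characteristic $0$. In characteristic $p$, some $p^e\tau$ lies in $\Lambda$, and $h^{p^e}$ separates the same points as $h$. Thus $A\sim B$ if and only if all semi-invariants with weight in $\Lambda$ agree on $A$ and $B$.

\subsection{The double quiver}
The following construction is standard, see \cite{DW,Zub}. Let $Q$ be the quiver with vertex set $Q_0=\{\pm1,\dots,\pm k\}$ that has two arrows $a:x\to y$ and $a^*:-y\to-x$ for each summand $\Hom(V_x,V_y)$ of $\V$. Let $KQ$ be its path algebra, with trivial paths $e_x$, so that $e_yKQe_x$ is spanned by the paths from $x$ to $y$. The map $*$ extends to an involutive anti-automorphism of $KQ$ with $e_x^*=e_{-x}$.

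Put $V=\bigoplus_{x\in Q_0}V_x$ and $n=\dim V$. The pairings between $V_x$ and $V_{-x}$ define a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ on $V$, and $\Gamma$ is the group of isometries that preserve every $V_x$. A point $X\in\V$ makes $V$ a $KQ$-module, in which $a$ acts by $X_a$ and $a^*$ by $X_a^T$. We write $X(p)$ for the action of $p\in KQ$. Then $X(p^*)$ is the adjoint of $X(p)$.

\begin{theorem}[\cite{Zub}]\label{zubkov}
In every characteristic, $K[\V]^\Gamma$ is generated by the coefficients of the characteristic polynomials of $X(p)$, where $p$ runs over the closed paths of $Q$.
\end{theorem}

A \emph{subrepresentation} of $A\in\V$ is a submodule $W=\bigoplus_xW_x$ of $V$. In that case $W^\perp$ is one too. We call $W$ \emph{isotropic} if $W\subseteq W^\perp$. For $\delta\in\R^{Q_0}$, put $\delta(W)=\sum_x\delta_x\dim W_x$. We regard a weight $\tau$ as an element of $\Z^{Q_0}$ by setting $\tau_{-i}=-\tau_i$. Then $\tau(V)=0$ and $\tau(W^\perp)=\tau(W)$.

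\begin{lemma}\label{limit}
Let $U_1\subseteq\dots\subseteq U_r$ be isotropic subrepresentations of $A$. There is a one-parameter subgroup $\lambda$ of $\Gamma$ with $\chi_\tau(\lambda(t))=t^{\sum_j\tau(U_j)}$ for all $\tau$, such that $\lim_{t\to0}\lambda(t)A$ exists and is isomorphic to the associated graded module of the flag
$$
0\subseteq U_1\subseteq\dots\subseteq U_r\subseteq U_r^\perp\subseteq\dots\subseteq U_1^\perp\subseteq V.
$$
\end{lemma}

\begin{proof}
For $i>0$, choose a basis of $V_i$ adapted to the flag. The dual basis of $V_{-i}$ is adapted as well. Let $\lambda_j(t)$ multiply a basis vector by $t$ if it lies in $U_j$, by $t^{-1}$ if it lies outside $U_j^\perp$, and by $1$ otherwise. A basis vector lies in $U_j$ exactly when its dual lies outside $U_j^\perp$. So $\lambda_j(t)\in\Gamma$ and $\chi_\tau(\lambda_j(t))=t^{\tau(U_j)}$. The product $\lambda=\prod_j\lambda_j$ fixes the diagonal blocks of $A$, and multiplies its other nonzero blocks by positive powers of $t$.
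\end{proof}

This gives the easy half of King's criterion \cite{King} in our setting.

\begin{corollary}\label{king}
If a semi-invariant $h$ of weight $\tau$ does not vanish at $A$, then $\tau(W)\leq0$ for every subrepresentation $W$ of $A$.
\end{corollary}

\begin{proof}
The subrepresentation $U=W\cap W^\perp$ is isotropic, and $U^\perp=W+W^\perp$. From $\tau(U)+\tau(U^\perp)=\tau(W)+\tau(W^\perp)$ we get $\tau(U)=\tau(W)$. By Lemma~\ref{limit}, $t^{-\tau(U)}h(A)$ has a limit as $t\to0$.
\end{proof}

\section{Pfaffians of exponential size}\label{programs}

An \emph{alternating path matrix} $P$ has a finite ordered set of indices $j$, each with a \emph{type} $x_j\in Q_0$, and entries $P_{jl}=N_{jl}-N_{lj}^*$ for some $N_{jl}\in e_{-x_j}KQe_{x_l}$. Substituting $X\in\V$ gives an alternating form $P(X)$ on $\bigoplus_jV_{x_j}$. By the rule $\Pf(C^TSC)=\det(C)\Pf(S)$, the polynomial $\Pf P(X)$ is a semi-invariant of weight $\tau$, where
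$$
\tau_i=\#\{j\mid x_j=i\}-\#\{j\mid x_j=-i\}.
$$
We also call $\tau$ the weight of $P$. The Pfaffian of a matrix of odd size is $0$.

\begin{definition}
A \emph{program} builds an alternating path matrix, starting from the empty one. At each moment, every index is either \emph{active} or \emph{frozen}. The instructions are:
\begin{enumerate}
\item[(P1)] append an active index of a given type, with zero entries;
\item[(P2)] replace $P$ by the direct sum of $d\geq1$ copies of $P$, keeping the status of each index;
\item[(P3)] for active $j,l$ and $p\in e_{-x_j}KQe_{x_l}$, add $p$ to $N_{jl}$;
\item[(P4)] replace $P$ by $C^TPC$, for an invertible scalar matrix $C$ that acts only on the active indices of one type;
\item[(P5)] freeze an active index.
\end{enumerate}
The \emph{size} of a program is the total length of its instructions plus the largest number of indices that are active at one time.
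\end{definition}

\begin{lemma}\label{eval}
Given a program for $P$ and any $X\in\V$, one can compute $\Pf P(X)$ in polynomial time. If it is nonzero, one can also compute the blocks of $P(X)^{-1}$ that belong to pairs of active indices.
\end{lemma}

\begin{proof}
We run the program on $X$, keeping a scalar $\pi$, initially $1$, and an alternating matrix $S$, called the \emph{reduced matrix}. Suppose $S_{ij}\neq0$ for two frozen scalar coordinates $i<j$. We then \emph{eliminate} them: we multiply $\pi$ by $(-1)^{i+j+1}S_{ij}$, and replace $S$ by the Schur complement of this $2\times2$ block. This preserves $\pi\Pf(S)$.

Later instructions only copy frozen coordinates, add entries between active ones, append zero rows and columns, or change the basis among active coordinates. So they commute with elimination, and we may apply them to $S$. Instruction (P2) replaces $(\pi,S)$ by $(\pi^d,S^{\oplus d})$. The signs are the same in every copy, because $i$ and $j$ are shifted equally. At the end $\Pf P(X)=\pi\Pf(S)$. If this is nonzero, then $S^{-1}$ is the submatrix of $P(X)^{-1}$ on the surviving coordinates.

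After each instruction, eliminate as long as possible. The block of $S$ on the frozen coordinates is then zero. If more frozen coordinates remain than active ones, $S$ has a kernel vector supported on frozen coordinates. Such a vector survives all later instructions, so we stop and return $0$. Otherwise the size of $S$ is at most twice the number of active coordinates.
\end{proof}

Determinants are a special case. Call a program \emph{bipartite} if its indices are divided into \emph{columns} and \emph{rows}, (P3) always joins a row $j$ to a column $l$, and (P4) never mixes rows with columns. A column of type $x$ is said to be \emph{at} $x$, and a row of type $-y$ is said to be \emph{at} $y$. The block $L$ of $P$ indexed by the rows and the columns gives a linear map
$$
L(X):\bigoplus_{\text{columns at }x}V_x\longrightarrow\bigoplus_{\text{rows at }y}V_y.
$$
Its \emph{excess} $\delta\in\Z^{Q_0}$ counts the columns minus the rows at each vertex. If the excess is a weight $\sigma$, then $L(X)$ is square and $\Pf P(X)=\pm\det L(X)$ has weight $2\sigma$. Elimination becomes Gaussian elimination on $L(X)$, with pivots in a frozen row and a frozen column. The blocks of $L(X)^{-1}$ from an active row to an active column are its \emph{active blocks}.

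\section{A polynomial time algorithm for finding a non-vanishing semi-invariant}\label{scaling}

\begin{theorem}\label{scale}
Let $A\in\V$, and let $\sigma$ be a weight written in binary. In polynomial time one can find one of the following:
\begin{enumerate}
\item a subrepresentation $W$ of $A$ with $\sigma(W)>0$;
\item a bipartite program for a matrix $L$ of excess $d\sigma$, for some $d\geq1$, such that $L(A)$ is invertible, and every subrepresentation $W$ of $A$ that is stable under the active blocks of $L(A)^{-1}$ has $\sigma(W)=0$.
\end{enumerate}
\end{theorem}

The two outcomes exclude each other by Corollary~\ref{king}. Our proof is modeled on capacity scaling for network flows \cite{EK}. The augmenting paths are related to the Wong sequences of \cite{IKQS,IQS}. The way we keep few indices active is in the spirit of the sparse connectivity certificates of \cite{NI}.

\subsection{The residual network}
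Let $\A=A(KQ)\subseteq\End(V)$. By Theorem~\ref{dm}, we can find a set $\mathcal B$ of paths whose images form a basis of $\A$. Fix a bipartite program, and abbreviate $L(A)$ to $L:D\to E$. Let $I_x$ be the span of the inclusions $V_x\to E$ of the active rows at $x$. Let $J_x$ be the span of the projections $D\to V_x$ onto the active columns at $x$. For a subrepresentation $W$, define
$$
E_W=\sum_{x}\sum_{u\in I_x}u(W_x),\qquad D_W=\{z\in D\mid v(z)\in W_x\text{ for all }x\text{ and }v\in J_x\},
$$
$$
\kappa(W)=\dim(D_W\cap L^{-1}E_W)-\dim E_W.
$$

Appending a column at $x$ adds $\dim W_x$ to $\kappa(W)$, and appending a row at $x$ subtracts it. Instruction (P2) multiplies $\kappa$ by $d$. Instructions (P3) let us add to $L$ any map $uA(p)v$ with $u\in I_y$, $v\in J_x$ and $p\in e_yKQe_x$. Such a map sends $D_W$ into $E_W$, so it does not change $\kappa$. With (P4) and (P5) we can replace the $I_x$ and $J_x$ by arbitrary subspaces.

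An elimination step multiplies $L$ on the left by an automorphism fixing every $u$, multiplies it on the right by one fixing every $v$, and removes an invertible frozen summand. So it changes neither $\kappa$ nor $\dim\ker L$. As it commutes with later instructions, we take $L$ to be the reduced matrix in all computations.

Add two isolated vertices $\src,\snk$ with $V_\src=V_\snk=K$, and put
$$
I_\src=\Hom(K,\ker L),\qquad J_\snk=\{v:E\to K\mid vL=0\},\qquad I_\snk=J_\src=0.
$$
Choose $R:E\to D$ with $LRL=L$. For $u\in I_x$ and $v\in J_y$, define $[v,u]:V_x\to V_y$ by
$$
[v,u]=\begin{cases}vRu&\text{if }x,y\in Q_0,\\ 0&\text{if }x=\src\text{ and }y=\snk,\\ vu&\text{otherwise.}\end{cases}
$$
Put $\widehat W=W\oplus V_\src$. The \emph{capacity} $c(W)$ is the rank of the bilinear form
\begin{equation}\label{form}
\Big(\bigoplus_y(V_y/\widehat W_y)^*\otimes J_y\Big)\times\Big(\bigoplus_x\widehat W_x\otimes I_x\Big)\to K,\qquad(\xi\otimes v,w\otimes u)\mapsto\xi([v,u]w).
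\end{equation}

\begin{lemma}\label{cut}
We have $\kappa(W)=\dim\ker L-c(W)$.
\end{lemma}

\begin{proof}
The form \eqref{form} represents the map $\ker L\oplus E_W\to\coker L\oplus D/D_W$ given by $(z,e)\mapsto(e,z+Re)$. Its kernel is isomorphic to $D_W\cap L^{-1}E_W$ via $(z,e)\mapsto z+Re$. The inverse is $z'\mapsto(z'-RLz',Lz')$.
\end{proof}

Set $\nu=n+2$ and $\Delta=2\nu^4$. In the next two lemmas, the size of the reduced matrix counts as part of the input size.

\begin{lemma}\label{augment}
In polynomial time, one can find either instructions {\rm(P3)} that decrease $\dim\ker L$, or a subrepresentation $W$ with $c(W)\leq\Delta$.
\end{lemma}

\begin{proof}
We build pairs $(v_i,u_i)$ and vectors $w_i$ for $i=1,2,\dots$. Let $W$ be the subrepresentation generated by the $w_i$ found so far. Then $\widehat W$ is spanned by $1\in V_\src$ and the vectors $A(p)w_i$ with $p\in\mathcal B$. Put
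$$
I'_x=\{u\in I_x\mid[v_i,u]=0\text{ for all }i\},\qquad J'_y=\{v\in J_y\mid[v,u_i]=0\text{ for all }i\}.
$$
Search bases of these spaces for $u\in I'_x$ and $v\in J'_y$ such that $[v,u]w\notin\widehat W$ for one of the spanning vectors $w\in\widehat W_x$. If they exist, take $(v,u)$ as the next pair and $[v,u]w$ as the next vector. Stop if $y=\snk$. Otherwise $\dim W$ has increased, which can happen at most $n$ times.

If the search fails, the form \eqref{form} vanishes on the subspaces obtained by replacing $I_x,J_y$ with $I'_x,J'_y$. Each of these two subspaces has codimension at most $n\nu^3$. Hence $c(W)\leq\Delta$.

If we reach $\snk$, trace the last vector back to $\src$. After renumbering, we have distinct pairs $(v_1,u_1),\dots,(v_r,u_r)$ with $r\geq2$, $u_1\in I_\src$ and $v_r\in J_\snk$, and paths $p_j$, such that
$$
\omega=[v_r,u_r]A(p_{r-1})[v_{r-1},u_{r-1}]\cdots A(p_1)[v_1,u_1]\neq0.
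$$
All other $u_j$ and $v_j$ belong to vertices of $Q_0$, and $[v_j,u_l]=0$ for $j\neq l$. Let $Z=\sum_{j<r}u_{j+1}A(p_j)v_j$. Then
$$
Zu_1=u_2A(p_1)[v_1,u_1],\qquad ZRu_j=u_{j+1}A(p_j)[v_j,u_j]\quad(1<j<r),\qquad ZRu_r=0.
$$
So $ZR$ and $RZ$ are nilpotent, and $v_rZ(1-RZ)^{-1}u_1=\omega$.

The automorphism $1-RZ$ maps $\ker(L-Z)$ into $\ker L$, because $LRL=L$. This image does not contain $u_1(1)$. Otherwise $z=(1-RZ)^{-1}u_1(1)$ would satisfy $\omega=v_rZz=v_rLz=0$. Thus $L-Z$ has a smaller kernel than $L$.
\end{proof}

\begin{lemma}\label{sparse}
Let $h\geq1$. In time polynomial in $h$ and the input size, one can replace the $I_x$ and $J_x$, $x\in Q_0$, by subspaces of total dimension at most $4h\nu^4$, so that the new capacity satisfies $c'(W)\geq\min(c(W),h)$ for all $W$.
\end{lemma}

\begin{proof}
We first shrink the spaces $I_x$, including $I_\src$. Put $I^1_x=I_x$. At stage $j$, let $H_j\subseteq\End(V\oplus V_\src\oplus V_\snk)$ be the span of all $[v,u]$ with $u$ in some $I^j_x$ and $v$ in some $J_y$. Select at most $\nu^2$ such pairs $(v,u)$ whose brackets span $H_j$. Let $I_x^{j+1}$ consist of the $u'\in I^j_x$ with $[v,u']=0$ for every selected $v$. The total dimension drops by at most $\nu^4$ in each stage. Let $I'_x$ be spanned by a complement of $I^h_x$ in $I_x$ and by the $u\in I_x$ selected in stages $1,\dots,h$. The $I'_x$ have total dimension at most $2h\nu^4$.

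If $H_h\widehat W\subseteq\widehat W$, then every $\widehat W_x\otimes I^h_x$ lies in the kernel of \eqref{form}, so the rank is unchanged. Otherwise none of $H_1\supseteq\dots\supseteq H_h$ preserves $\widehat W$. So each stage $j\leq h$ has a selected pair $(v_j,u_j)$, and there are $\xi_j,w_j$ as in \eqref{form}, with $\xi_j([v_j,u_j]w_j)\neq0$. Since $[v_j,u_l]=0$ for $l>j$, the restricted form has an invertible triangular $h\times h$ submatrix.

Now shrink the $J_y$ in the same way, with the roles of $u$ and $v$ exchanged. Finally restore $I_\src$ and $J_\snk$, which cannot decrease the rank.
\end{proof}

\subsection{Scaling the weight}
Let $b\geq1$ be minimal with $2^b>\max_x|\sigma_x|$. Put $\sigma^{(j)}=\lfloor\sigma/2^j\rfloor\in\Z^{Q_0}$, where every coordinate is rounded down.

\begin{algorithm}\ \\
\noindent{\bf Input:} $A\in\V$ and a weight $\sigma$.
\begin{description}
\item[Step 1] Start with no columns, and with one row at each $x$ for which $\sigma_x<0$. Carry out Steps 2 to 4 for $j=b-1,\dots,0$.
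\item[Step 2] Replace $L$ by $L\oplus L$, and append a column at each $x$ for which $\sigma^{(j)}_x$ is odd.
\item[Step 3] Apply Lemma~\ref{augment} until it returns a subrepresentation $W$. If $\sigma(W)>0$, return $W$.
\item[Step 4] Apply Lemma~\ref{sparse} with $h=\Delta+n$, and eliminate as long as possible.
\item[Step 5] Apply Theorem~\ref{iqs} to the reduced matrix $Z_0=L$ and all maps $Z_i=uA(p)v$. Here $u$ and $v$ run over the active rows and columns, and $p\in\mathcal B$ has matching endpoints.
\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{scale}]
We claim that after each step of round $j$, the excess is $\sigma^{(j)}$ and
\begin{equation}\label{inv}
\kappa(W)\leq\max(\sigma^{(j)}(W),-n)\quad\text{for all subrepresentations }W.
\end{equation}
After Step 1 we have $\kappa=\sigma^{(b)}$. Step 2 replaces $\kappa$ by $2\kappa+\delta$, where $\delta=\sigma^{(j)}-2\sigma^{(j+1)}$. Since $\delta(W)\leq n$, the claim passes from $j+1$ to $j$. Step 3 does not change $\kappa$. If its subrepresentation $W$ is not returned, then $\sigma^{(j)}(W)\leq\sigma(W)/2^j\leq0$. In that case $\kappa(W)\leq0$, and Lemma~\ref{cut} gives $\dim\ker L\leq\Delta$. By the same lemma, Step 4 replaces $\kappa$ by a function that is at most $\max(\kappa,\Delta-h)=\max(\kappa,-n)$. This proves the claim.

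After Step 4 there are $O(n^8)$ active indices, and the frozen block of the reduced matrix is zero. So the number of its frozen scalar columns is at most $\Delta$ plus the number of its active scalar rows. It has $-\sigma^{(j)}(V)\leq n$ more rows than columns. Hence its size is polynomial in $n$, and every round takes polynomial time.

In Step 5 the matrix $L$ is square. Suppose Theorem~\ref{iqs} returns a subspace $U\subseteq D$. Let $W$ be generated by all $v(U)$, where $v$ runs over the active columns. Then $U\subseteq D_W$ and $\sum_{i\geq1}Z_iU=E_W$, so
$$
\kappa(W)\geq\dim(U\cap L^{-1}E_W)-\dim E_W=\dim U-\dim(LU+E_W)>0.
$$
By \eqref{inv} we have $\sigma(W)>0$, and we return $W$.

Otherwise we get an invertible matrix $\sum_iT_i\otimes Z_i$. For all but polynomially many scalars $t$, replacing $T_0$ by $T_0+t\,{\rm Id}$ keeps it invertible and makes $T_0$ invertible. After multiplying by $T_0^{-1}\otimes{\rm Id}$, we may assume $T_0={\rm Id}$. The matrix is then obtained from $L$ by (P2) and (P3), and we return the resulting program. Let $W$ be stable under the active blocks of the inverse. For the new matrix we have $c(W)=0$, so $0=\kappa(W)\leq d\max(\sigma(W),-n)$. Thus $\sigma(W)\geq0$, and equality holds by Corollary~\ref{king}.
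\end{proof}

\section{Semi-invariants of balanced weight}\label{balanced}

Call a weight $\tau$ \emph{balanced} for $A$ if $\tau(W)=0$ for every subrepresentation $W$ of $A$. For such a weight, Theorem~\ref{scale} only gives a semi-invariant of weight $2d\tau$. This cannot distinguish $A$ from $gA$ if $\chi_\tau(g)$ is a root of unity of order dividing $2d$. We need semi-invariants of weight exactly $\tau$.

\begin{theorem}\label{lattice}
Given $A\in\V$, one can compute in polynomial time a lattice $M(A)\subseteq\Z^k$ with the following properties.
\begin{enumerate}
\item Given $\tau\in M(A)$ in binary, one can construct in polynomial time a program for an alternating path matrix $P$ of weight $\tau$ with $\Pf P(A)\neq0$.
\item If $\tau$ is balanced for $A$, then $2\tau\in M(A)$.
\item Suppose $\kar(K)\neq2$. If $\tau$ is balanced for $A$ and some semi-invariant of weight $\tau$ does not vanish at $A$, then $\tau\in M(A)$.
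\end{enumerate}
\end{theorem}

We work in the algebra $\A=A(KQ)$, which is closed under the adjoint $*$. Algebras with involution were used in \cite{IQ19} to test isometry of tuples of forms. To avoid factoring polynomials, we do not look for the simple $\A$-modules. We split idempotents by Fitting's lemma instead, much as modules are split in \cite{BL}.

\subsection{A system of idempotents}
For idempotents $\eps,\eps'\in\A$, call $a\in\eps'\A\eps$ an \emph{equivalence} if $ba=\eps$ and $ab=\eps'$ for some $b\in\eps\A\eps'$.

\begin{lemma}\label{idem}
In polynomial time, one can find a $*$-stable set $\E$ of nonzero orthogonal idempotents of $\A$, refining the $A(e_x)$ and with sum $1$, and a basis of each $\eps'\A\eps$ for $\eps,\eps'\in\E$, with the following property. Every basis element $a$ is an equivalence or lies in $\rad\A$. If $\eps'=\eps^*$, the same holds for $a-a^*$. The algorithm determines which alternative holds.
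\end{lemma}

\begin{proof}
Start with $\E=\{A(e_x)\mid x\in Q_0\}$ and any bases. Let $a\in\eps'\A\eps$ be one of the elements to be tested. Suppose $ba$ is nilpotent for every basis element $b$ of $\eps\A\eps'$. Then the algebra $\eps\A a$ is spanned by nilpotent elements. It has no matrix algebra as a quotient, as one sees by taking traces, so it is nilpotent. Hence the left ideal $\A a$ is nilpotent, and $a\in\rad\A$.

Otherwise, take $b$ with $ba$ not nilpotent. The projection onto the image of $(ba)^n$ along its kernel is a polynomial in $ba$ without constant term. So it is a nonzero idempotent $\eta\in\eps\A\eps$. Likewise, $ab$ gives a nonzero idempotent $\eta'\in\eps'\A\eps'$. If $\eta=\eps$ and $\eta'=\eps'$, then $ba$ and $ab$ are units of these two algebras, and $a$ is an equivalence. If $\eta\neq\eps$, replace $\eps$ by $\eta,\eps-\eta$ and $\eps^*$ by $\eta^*,\eps^*-\eta^*$, and start again. This is consistent, because $\eps$ and $\eps^*$ belong to different vertices. The case $\eta'\neq\eps'$ is the same. Since $|\E|\leq n$, we start again at most $n$ times.
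\end{proof}

Divide $\E$ into \emph{classes} of equivalent idempotents. The involution permutes the classes. An equivalence is not in the radical, so our bases contain an equivalence between any two members of a class.

Let $S$ be a simple $\A$-module. If $\eps S\neq0$ and $\eps'S\neq0$, then $\eps'\A\eps S=\eps'S\neq0$. Hence $\eps'\A\eps\not\subseteq\rad\A$, and $\eps$ is equivalent to $\eps'$. So the $\eps\in\E$ with $\eps S\neq0$ form one class $\gamma$, and $d_S=\dim\eps S$ is the same for all of them. Let $\mu_{x,\gamma}$ be the number of members of $\gamma$ that belong to the vertex $x$. Then $\mu_{-x,\gamma}=\mu_{x,\gamma^*}$. With $m_\gamma(\tau)=\sum_{i=1}^k\tau_i\mu_{i,\gamma}$, we get
\begin{equation}\label{simple}
\dim S_x=d_S\,\mu_{x,\gamma},\qquad\tau(S)=d_S\big(m_\gamma(\tau)-m_{\gamma^*}(\tau)\big).
\end{equation}
Every class comes from a composition factor of $V$. Therefore $\tau$ is balanced if and only if $m_\gamma(\tau)=m_{\gamma^*}(\tau)$ for all $\gamma$.

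\begin{definition}
A class $\gamma$ is \emph{odd} if $\gamma=\gamma^*$ and there is an $\eps\in\gamma$ such that $a-a^*\in\rad\A$ for all $a\in\eps^*\A\eps$. We let $M(A)$ be the lattice of balanced weights $\tau$ such that $m_\gamma(\tau)$ is even for every odd class $\gamma$.
\end{definition}

By Lemma~\ref{idem} and integer linear algebra, $M(A)$ can be computed in polynomial time. Part (2) of Theorem~\ref{lattice} is immediate.

\subsection{Constructing Pfaffians}

\begin{proof}[Proof of Theorem~\ref{lattice}(1)]
A \emph{piece} of an index $j$ is a pair $(j,\eps)$, where $\eps\in\E$ belongs to the vertex $x_j$. The space $\bigoplus_jV_{x_j}$ is the direct sum of the spaces $\eps V$ over all pieces. Two distinct pieces $(j,\eps)$ and $(l,\eps')$ can be \emph{matched} if $\eps'$ is equivalent to $\eps^*$. To match them, take an equivalence $a\in\eps^*\A\eps'$, write it as $A(p)$ with $p\in e_{-x_j}KQe_{x_l}$ a combination of paths from $\mathcal B$, and add $p$ to $N_{jl}$. We have $\langle av,w\rangle=\langle a\eps'v,\eps w\rangle$, and $\eps^*V$ is dual to $\eps V$. So this adds to $P(A)$ a perfect pairing between the two pieces, and affects no other piece.

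Let $\tau^{[r]}$ be $\tau/2^r$ with each coordinate rounded towards zero. We let $r$ decrease to $0$, starting from the least $r$ with $\tau^{[r]}=0$ and the empty matrix. In round $r$, we double the matrix, and append at most one index for each $i$, so that there are $|\tau^{[r]}_i|$ indices of type $\operatorname{sign}(\tau_i)\,i$. The weight is then $\tau^{[r]}$. Next we match unmatched pieces as long as possible. Finally we freeze every index all of whose pieces are matched.

For $\gamma=\gamma^*$, at most one piece of class $\gamma$ stays unmatched. For $\gamma\neq\gamma^*$, the number of unmatched pieces in these two classes is $|m_\gamma(\tau^{[r]})-m_{\gamma^*}(\tau^{[r]})|$. Since $m_\gamma-m_{\gamma^*}$ vanishes on $\tau/2^r$, this number is at most $\sum_{i=1}^k(\mu_{i,\gamma}+\mu_{i,\gamma^*})=|\gamma|$. So at most $n$ indices are active after each round, and the program has polynomial size.

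After round $0$, an unmatched piece $(j,\eps)$ can only have a class $\gamma=\gamma^*$ for which the total number of pieces is odd. This number is congruent to $m_\gamma(\tau)$ modulo $2$. As $\tau\in M(A)$, the class $\gamma$ is not an odd class. So Lemma~\ref{idem} provides $a\in\eps^*\A\eps$ such that $a-a^*$ is an equivalence. Adding a preimage of $a$ to $N_{jj}$ puts a nondegenerate alternating form on this piece. Now $P(A)$ is an orthogonal sum of nondegenerate forms.
\end{proof}

\subsection{The parity obstruction}

\begin{proof}[Proof of Theorem~\ref{lattice}(3)]
Let $h$ be a semi-invariant of balanced weight $\tau$ with $h(A)\neq0$, and let $\gamma$ be an odd class. We have to show that $m_\gamma(\tau)$ is even.

Take a maximal isotropic subrepresentation $U$ of $A$. If $W$ is a subrepresentation with $U\subseteq W\subseteq U^\perp$, then $W\cap W^\perp=U$ by maximality. Hence $W^\perp/U$ is a complement to $W/U$, and $U^\perp/U$ is semisimple. Apply Lemma~\ref{limit} to a composition series of $U$. The limit $A_0\in\V$ is a semisimple module, and $h(A_0)=h(A)\neq0$ because $\tau$ is balanced. As $A_0$ is a direct sum of subquotients of $A$, the action of $KQ$ through $A_0$ factors through $\A/\rad\A$. For the rest of the proof, $\A$ acts on $V$ in this way. The element $a^*$ still acts as the adjoint of $a$.

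Take $\eps\in\gamma$ as in the definition of an odd class. Then every element of $\eps^*\A\eps$ acts as a self-adjoint operator. Choose an equivalence $a\in\eps^*\A\eps$. The form $\beta(v,w)=\langle av,w\rangle$ on $\eps V$ is symmetric and nondegenerate. For $r\in\eps\A\eps$, the operator $ar$ is self-adjoint, so $r$ is self-adjoint for $\beta$. An algebra consisting of self-adjoint operators is commutative. Since $\eps V$ is a semisimple $\eps\A\eps$-module, it is the direct sum of the common eigenspaces, and these are orthogonal for $\beta$. As $\kar(K)\neq2$, some common eigenvector $v$ has $\beta(v,v)\neq0$.

Let $S=\A v$, so that $\eps S=Kv$. Every simple summand of $S$ is generated by the projection of $v$, and is therefore not killed by $\eps$. It follows that $S$ is simple, with class $\gamma$ and $d_S=1$. Since $\langle av,v\rangle\neq0$, we have $S\cap S^\perp=0$. Let $g$ act by $-1$ on $S$ and by $1$ on $S^\perp$. This isometry preserves every $V_x$, so $g\in\Gamma$, and it fixes $A_0$. From $h(A_0)\neq0$ we conclude that $\chi_\tau(g)=1$. By \eqref{simple}, $\chi_\tau(g)=(-1)^{m_\gamma(\tau)}$.
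\end{proof}

\section{Orbit closure problem for classical groups}\label{final}

It remains to make all relevant weights balanced. We do this by adjoining blocks of an inverse matrix as new arrows. This extends the reduction from the left-right action to conjugation in \cite[Sections 3 and 6]{DM}. To choose the matrix, consider the polyhedral cone
$$
\Sigma(A)=\{\sigma\in\R\Lambda\mid\sigma(W)\leq0\text{ for all subrepresentations }W\text{ of }A\}.
$$

\begin{lemma}\label{interior}
In polynomial time, one can find $\sigma_A\in\Lambda\cap\Sigma(A)$ with the following property. If $W$ is a subrepresentation of $A$ with $\sigma_A(W)=0$, then $\tau(W)=0$ for all $\tau\in\Sigma(A)$.
\end{lemma}

\begin{proof}
The polytope $\Pi=\Sigma(A)\cap[-1,1]^k$ is defined by inequalities of polynomial bit length. Theorem~\ref{scale} gives a strong separation oracle for it. By the ellipsoid method \cite[Theorem 6.4.9 and Section 6.5]{GLS}, we can find in polynomial time a vertex of $\Pi$ that maximizes a given rational linear form.

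We collect linearly independent vertices one at a time. At each stage we maximize $\pm\varphi$, for $\varphi$ in a basis of the linear forms that vanish on the vertices found so far. When all these maxima are $0$, the vertices $\sigma_1,\dots,\sigma_r$ found have the same span as $\Sigma(A)$. Let $\sigma_A$ be a positive multiple of $\sum_j\sigma_j$ that lies in $\Lambda$. If $\sigma_A(W)=0$, then every $\sigma_j(W)$ is $0$.
\end{proof}

\begin{algorithm}\label{mainalgo}\ \\
\noindent{\bf Input:} $\Lambda$ and $A,B\in\V$.
\begin{description}
\setlength\itemsep{.5em}
\item[Step 1] Compute $\sigma_A$ and $\sigma_B$. If $\sigma_A\notin\Sigma(B)$, return the semi-invariant that Theorem~\ref{scale} gives for $A$ and $\sigma_A$. Proceed symmetrically if $\sigma_B\notin\Sigma(A)$.

\item[Step 2] Apply Theorem~\ref{scale} to $A\oplus B$ and $\sigma=\sigma_A+\sigma_B$, obtaining $L$. Let $f=\pm\det L$ be the associated Pfaffian, as a function on $\V$. If $f(A)\neq f(B)$, return $f$.

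\item[Step 3] For $X\in\V$ with $f(X)\neq0$, let $\widetilde X$ consist of $X$ and the active blocks of $L(X)^{-1}$. It lies in a larger representation $\widetilde\V$ of order two. For a polynomial $h$ on $\widetilde\V$, put $h^\sharp(X)=f(X)^eh(\widetilde X)$, with some $e>\deg h$. Compute $\widetilde A$ and $\widetilde B$.

\item[Step 4] Use Theorems~\ref{dm} and~\ref{zubkov} to decide whether some $\Gamma$-invariant separates $\widetilde A$ and $\widetilde B$. If so, we obtain a separating coefficient $h$ of the characteristic polynomial of a path. Return $h^\sharp$.

\item[Step 5] For $C=\widetilde A$ and $C=\widetilde B$, compute a basis of $M(C)\cap\Lambda$. For each basis vector and its negative, use Theorem~\ref{lattice} to construct a Pfaffian $h$ of that weight with $h(C)\neq0$. If $h(\widetilde A)\neq h(\widetilde B)$ for one of them, return $h^\sharp$. Otherwise report that $A\sim B$.
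\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{reduction}, it suffices to analyze Algorithm~\ref{mainalgo}. The semi-invariant in Step 1 has weight $2d\sigma_A\in\Lambda$. It is nonzero at $A$, and it vanishes at $B$ by Corollary~\ref{king}.

If we reach Step 2, then $\sigma_A$ and $\sigma_B$ lie in both cones. A subrepresentation of $A\oplus B$ is an extension of one of $B$ by one of $A$, so $\sigma$ is not positive on it. Hence Theorem~\ref{scale} does return a matrix $L$. Since $L(A\oplus B)\cong L(A)\oplus L(B)$, the semi-invariant $f$ is nonzero at both points. Its weight lies in $\Lambda$.

The map $X\mapsto\widetilde X$ is $\Gamma$-equivariant, and $f(X)\widetilde X$ is polynomial in $X$. So if $h$ is a semi-invariant with weight in $\Lambda$, then $h^\sharp$ is a polynomial $G$-invariant that vanishes wherever $f$ does. For the $h$ that we use, an exponent $e$ of polynomial bit length can be read off from the path or the program. By Lemma~\ref{eval} and repeated squaring, $h^\sharp$ is explicit. After Step 2 we have $f(A)=f(B)\neq0$, so the invariants returned in Steps 4 and 5 separate $A$ and $B$. Each step takes polynomial time.

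Suppose the algorithm reports $A\sim B$. Let $h$ be a semi-invariant on $\V$ of weight $\tau\in\Lambda$. We must show that $h(A)=h(B)$. By symmetry we may assume $h(A)\neq0$, and then $\tau\in\Sigma(A)$ by Corollary~\ref{king}.

Let $W$ be a subrepresentation of $\widetilde A$. Then $W\oplus0$ is a subrepresentation of $A\oplus B$ that is stable under the active blocks of $L(A\oplus B)^{-1}$. By Theorem~\ref{scale}, $\sigma(W)=0$. Neither $\sigma_A(W)$ nor $\sigma_B(W)$ is positive, so $\sigma_A(W)=0$. Lemma~\ref{interior} gives $\tau(W)=0$. Thus $\tau$ is balanced for $\widetilde A$.

View $h$ as a function on $\widetilde\V$. In characteristic $2$, replace $h$ by $h^2$ and $\tau$ by $2\tau$. This is harmless because squaring is injective. By Theorem~\ref{lattice}, we now have $\tau\in M(\widetilde A)\cap\Lambda$. So some product $h'$ of the Pfaffians constructed for $\widetilde A$ has weight $-\tau$, and $h'(\widetilde A)=h'(\widetilde B)\neq0$ by Step 5. The product $hh'$ is $\Gamma$-invariant, so it agrees on $\widetilde A$ and $\widetilde B$ by Step 4. Therefore $h(A)=h(B)$.
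\end{proof}

Corollary~\ref{cases} consists of special cases of Theorem~\ref{main}.

\subsection{Non-algebraically closed fields}\label{fields}
We never extract roots. All computations take place in any field that contains the entries of $A$ and $B$ and provides polynomially many distinct elements. These elements are needed for Theorem~\ref{iqs} and for the choice of $t$ in the proof of Theorem~\ref{scale}. The answer always refers to orbit closures over the algebraic closure.

\begin{proof}[Proof of Theorem~\ref{bits}]
For (1), pass to an extension of logarithmic degree if the field is too small. For (2), store each rational number as a pair of division-free straight-line programs over $\Z$. Testing whether such a program computes $0$ is in $\mathsf{coRP}$, see \cite{ABKM}.

For (3), we may assume $G=\Gamma_\Lambda$. First consider the algorithm over an arbitrary field. Since $k$ and $\Lambda$ are fixed, Cramer's rule shows that $\sigma_A$ and $\sigma_B$ can be chosen with entries of absolute value $n^{O(1)}$. The same holds for a basis of $M(C)\cap\Lambda$, because this lattice is cut out of $\Lambda$ by equations with coefficients of absolute value at most $n$ and by congruences modulo $2$. With these choices, all path matrices have $n^{O(1)}$ indices, and they involve $n^{O(1)}$ paths of length $O(n^2)$.

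Replace the coefficients of these paths by indeterminates $t$. We see that whenever $A\not\sim B$, there is a witness that is a specialization of a polynomial $F(X,t)\in\Z[X,t]$ with two properties:
\begin{itemize}
\item every specialization of $t$, over any field, gives a semi-invariant with weight in $\Lambda$;
\item the degree of $F$, and the logarithm of the sum of the absolute values of its coefficients, are $n^{O(1)}$.
\end{itemize}

Now let $A$ and $B$ be rational. After scaling both by a common denominator, they are integral. If $A\not\sim B$ over $\overline\Q$, then some $F(A,t)-F(B,t)$ has a nonzero coefficient of polynomial bit length. So $A\not\sim B$ over $\overline{\mathbb F}_p$ for one of the first polynomially many primes $p$. Conversely, if $A\not\sim B$ over some $\overline{\mathbb F}_p$, then some $F(A,t)-F(B,t)$ is nonzero modulo $p$. It is then nonzero over $\Z$, and $A\not\sim B$ over $\overline\Q$. So it suffices to apply (1) for each of these primes.
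\end{proof}

\end{document}
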